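\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{St}[Th]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\SL}{{}_{\Sigma}L_p^k}

\begin{document}
\title[Restrictions of higher derivatives: short proofs]{Short proofs and sharp ranges for restrictions of higher derivatives of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^d$ be a hypersurface with non-vanishing Gauss curvature and let $f\in L_p(\R^d)$. We give short proofs of the estimates of Goldberg and Stolyarov for the trace of $\nabla^k\hat f$ on $\Sigma$.
\begin{itemize}
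\item If $\hat f$ vanishes on $\Sigma$ to order $k-1$, the $H^{-s}(\Sigma)$ bounds follow from the usual dispersive and Hardy--Littlewood--Sobolev inequalities by an integration by parts. This gives the complete range of $s$, which is larger than the original one.
\item Their bilinear ``surface inequality'' is reduced, in its full range and at a fixed $p$, to the classical Stein--Weiss inequality.
\item If $\hat f|_\Sigma\in H^\ell(\Sigma)$ and $p>1$, their necessary conditions for an $H^{-s}(\Sigma)$ bound are also sufficient.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Overview of the problem}\label{s11}
Let $\Sigma$ be a closed smooth embedded hypersurface in $\R^d$, $d\ge2$, with non-zero principal curvatures. By the Stein--Tomas theorem \cite{Tomas,Stein}, the Fourier transform of an $L_p$ function has a locally square integrable trace on $\Sigma$ when $1\le p\le\frac{2d+2}{d+3}$. Its derivatives need not have one: a translation of $f$ preserves the $L_p$ norm and makes $\nabla\hat f$ as large as we please. Goldberg and Stolyarov \cite{GS} found three ways around this obstruction. The first is to allow a Sobolev norm of negative order:
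\begin{equation}\label{Trace}
\|\phi\nabla^k\hat f\|_{H^{-s}(\Sigma)}\lesssim_\phi\|f\|_{L_p(\R^d)},\qquad \phi\in C_0^\infty(\R^d).
\end{equation}
The case $k=0$ is due to Cho, Guo, and Lee \cite{CGL}. The second is to consider \eqref{Trace} on a smaller space, where even $s=0$ becomes possible.

\begin{Def}
The space $\SL$ is the closure in $L_p(\R^d)$ of the set of Schwartz functions $f$ such that $\hat f,\nabla\hat f,\dots,\nabla^{k-1}\hat f$ vanish on $\Sigma$.
\end{Def}

The third is to assume some smoothness of $\hat f$ along $\Sigma$:
\begin{equation}\label{HDR}
\|\phi\nabla^k\hat f\|_{H^{-s}(\Sigma)}\lesssim_\phi\|f\|_{L_p(\R^d)}+\|\phi\hat f\|_{H^\ell(\Sigma)}.
\end{equation}
In each case one proves the inequality for Schwartz functions and defines the trace by continuity. The answers are expressed through the exponents
\[
\sigma_p=\frac dp-\frac{d+1}2,\qquad \kappa_p=\frac{d+1}p-\frac{d+3}2.
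\]

In \cite{GS}, all three kinds of estimates are derived from one bilinear inequality, Theorem~\ref{ThSurface} below. We show that the estimates on $\SL$ do not need that inequality, and we prove the inequality itself in about a page. The simpler arguments also remove the integer constraints that appear in \cite{GS}. We do not discuss the other topics of that paper, such as the structure of the spaces $\SL$ or mixed norms. Numbers of statements in \cite{GS} refer to its arXiv version of September 2018.

\subsection{Statement of results}\label{s12}

\begin{Th}\label{ThVanishing}
Let $k\ge1$ be an integer, $s\ge0$, and $p\in[1,\infty)$. Inequality \eqref{Trace} holds for all $f\in\SL$ if and only if
\begin{equation}\label{Range}
k<\sigma_p\ \text{ and }\ 2k-s\le\kappa_p,\qquad\text{or else}\qquad p=1\ \text{ and }\ k=\sigma_1<s.
\end{equation}
In particular, it holds with $s=0$ if and only if $p\le\frac{2d+2}{d+3+4k}$.
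\end{Th}

This contains Theorem 1.4 and Remark 1.5 of \cite{GS}. There, except when $p=1$ and $d$ is odd, one also assumes $s\ge k+1-\lceil\sigma_p-k\rceil$, a condition the authors expected not to be optimal. For example, when $d=4$ and $p=k=1$, their range is $s\ge1$ and ours is $s\ge\frac12$.

\begin{Th}\label{ThHDR}
Let $k\ge1$ be an integer, $s,\ell\ge0$, and $p\in(1,\infty)$. Inequality \eqref{HDR} holds if and only if $k<\sigma_p$, $2k-s\le\kappa_p$, $k\le s+1$, and
\begin{equation}\label{Ell}
\ell\ge\frac{\kappa_p(k-s)}{\kappa_p-k}\qquad\text{in the case }k>s.
\end{equation}
\end{Th}

These are the necessary conditions found in \cite[Proposition 1.11]{GS}. Their sufficiency was proved in \cite[Theorem 1.12]{GS} under further arithmetic assumptions. Goldberg and Lau \cite{GL}, who also treat fractional derivatives, reached the exponent in \eqref{Ell} whenever it is at most $2$, and in some other cases. They left the general case open.

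The bilinear inequality is a local statement. Put $n=d-1$ and $\xi=(\zeta,\xi_d)$. Let $U\subset\R^n$ be a neighborhood of the origin, and let $h\in C^\infty(U)$ be a real function with $h(0)=0$, $\nabla h(0)=0$, and $\det h''\ne0$ on $U$. We write $\br z=1+|z|$. The norms of $\hat v$ in $H^{-s}(\R^n)$ and $\dot H^{-\gamma}(\R^n)$ are $\|\br z^{-s}v\|_2$ and $\||z|^{-\gamma}v\|_2$.

\begin{Th}[Theorem 1.16 in \cite{GS}]\label{ThSurface}
Let $\alpha,\beta\ge0$ be integers, $\gamma\in[0,\frac n2)$, and $p\in[1,\infty]$. The inequality
\begin{equation}\label{Surface}
\bigg|\Big(\frac{\partial}{\partial r}\Big)^\beta\Big\|\psi(\cdot)\frac{\partial^\alpha\hat f}{\partial\xi_d^\alpha}\big(\cdot,h(\cdot)+r\big)\Big\|_{\dot H^{-\gamma}}^2\Big|_{r=0}\bigg|\lesssim_\psi\|f\|_{L_p(\R^d)}^2
\end{equation}
holds for all $\psi\in C_0^\infty(U)$ and all Schwartz functions $f$ if and only if
\[
\alpha\le\gamma,\qquad\alpha+\beta\le\sigma_p,\qquad2\alpha+\beta-\gamma\le\kappa_p,
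\]
where the second inequality is strict if $p>1$.
\end{Th}

\begin{Cor}[Theorem 1.1 in \cite{GS}]\label{CorAll}
Let $k\ge0$. Inequality \eqref{Trace} holds for all $f\in L_p$ if and only if $k\le s$ and \eqref{Range} is satisfied.
\end{Cor}

\subsection{Overview of proofs}\label{s13}
We regard the last coordinate as time $t$, as in the fractional integration proof of the Stein--Tomas theorem \cite[11.2.2]{MS}. The trace of $\partial^j\hat f/\partial\xi_d^j$ then becomes the moment $M_j=\int t^ju_t\,dt$ of a curve $u_t$ in $L_2(\R^n)$. Curvature makes the scalar product $(u_t,u_{t'})$ decay in $|t-t'|$.

Here is the idea of Theorem~\ref{ThVanishing} for $k=1$. If $M_0=0$, the primitive of $u$ may be computed either from the past or from the future:
\[
V(\tau)=\int_{t<\tau}u_t\,dt=-\int_{t>\tau}u_t\,dt.
\]
We have $\int m(t)u_t\,dt=-\int m'V$. When squaring the norm of this integral, use the past for the earlier of the two times and the future for the later one. The weight $m(t)m(t')$ is then replaced by $(\int_t^{t'}|m'|)^2$, which is small near the diagonal. This works for any $m$ and any number of vanishing moments. We may therefore cut $t^k$ off at the time $R^2$ when estimating frequencies of size $R$. Later times need only the triangle inequality. Section~\ref{S2} carries this out. For $s=0$, the argument sketched in \cite[Subsection 1.3]{GS} is equally short; the gain is in the case $s>0$.

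The equality of the forward and backward solutions under a vanishing condition is classical; see \cite{Agmon,Goldberg}. The first primitive $V$ and the kernel $|m(t)-m(t')|^2$ appear in \cite{GL}, where they are combined with the bilinear estimate of \cite{GS}. Curves $u_t$ with zero mean are also used in \cite{LSWW}, for an endpoint Bochner--Riesz estimate.

The original proof of Theorem~\ref{ThSurface} interpolates between a pointwise kernel bound at $p=1$, an intermediate estimate obtained with Lorentz spaces, and a bound at $p=2$. It ends with a variant of the Stein--Weiss inequality that has to be proved separately. In Section~\ref{S3} we keep one idea from \cite[Lemma 3.4]{GS}: beyond a certain scale $\rho$, the Sobolev weight only perturbs the phase. Below that scale we use H\"older's inequality at the given $p$. A suitable choice of one exponent then leads to the classical Stein--Weiss inequality.

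In Section~\ref{S4}, the convexity arguments of \cite{GS} and the analytic interpolation of \cite{GL} are replaced by a truncation in time and a nonlocal form of the IMS localization formula, as in \cite{LY}. Section~\ref{S5} adapts the examples of \cite[Section 5]{GS} from the paraboloid to a general surface. Section~\ref{S6} contains the routine localization and the two classical inequalities that we use.

\section{Functions whose Fourier transform vanishes on $\Sigma$}\label{S2}

\subsection{Slices}\label{s21}
In Sections \ref{S2}--\ref{S4}, $f$ is a Schwartz function and $1\le p<2$; the latter is forced by $\sigma_p\ge0$. Fix $\psi\in C_0^\infty(U)$. After changing $h$ away from $\supp\psi$, we may assume $h\in C_0^\infty(\R^n)$. We use the kernel $e^{-ix\cdot\xi}$ for the Fourier transform and omit the index in $\sigma_p$ and $\kappa_p$. Note that
\[
\sigma=a-\frac1{p'},\qquad\kappa=a-\frac2{p'},\qquad\text{where }a=n\Big(\frac1p-\frac12\Big).
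\]
Let $f_t=f(\cdot,t)$ and $g(t)=\|f_t\|_p$, so that $\|g\|_p=\|f\|_p$. Define functions $u_t$ and $M_j$ of $z\in\R^n$ by
\[
\hat u_t=\psi e^{-ith}\hat f_t,\qquad M_j=\int_\R t^ju_t\,dt.
\]
Then
\begin{equation}\label{Slices}
\psi(\zeta)\frac{\partial^j\hat f}{\partial\xi_d^j}\big(\zeta,h(\zeta)+r\big)=\int_\R(-it)^je^{-irt}\hat u_t(\zeta)\,dt,
\end{equation}
which equals $(-i)^j\hat M_j(\zeta)$ at $r=0$. The dispersive estimate (Lemma~\ref{Dispersive}) gives
\begin{equation}\label{Decay}
\|u_t\|_{p'}\lesssim\br t^{-a}g(t),\qquad|(u_t,u_{t'})|\lesssim\br{t-t'}^{-a}g(t)g(t').
\end{equation}
The Hardy--Littlewood--Sobolev inequality, which is \eqref{SW} with $A=0$, reads
\begin{equation}\label{HLS}
\iint\br{t-t'}^{\kappa-a}g(t)g(t')\,dt\,dt'\lesssim\|f\|_p^2.
\end{equation}

\subsection{Pairing the past with the future}\label{s22}
\begin{Le}\label{PastFuture}
Let $j\ge1$ and $M_0=\dots=M_{j-1}=0$. If $m$ is a polynomial or belongs to $C_0^\infty(\R)$, then
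\[
\Big\|\int m(t)u_t\,dt\Big\|_2^2\le\iint_{t<t'}\Big(\int_t^{t'}|m^{(j)}|\Big)^2(t'-t)^{2j-2}|(u_t,u_{t'})|\,dt\,dt'.
\]
\end{Le}
\begin{proof}
Since the moments vanish, we have two formulas for one function:
\[
V(\tau)=\int_{-\infty}^\tau\frac{(\tau-t)^{j-1}}{(j-1)!}u_t\,dt=-\int_\tau^\infty\frac{(\tau-t)^{j-1}}{(j-1)!}u_t\,dt.
\]
Thus $V^{(j)}=u$, and $V$ decays rapidly at both ends of the line, together with its derivatives. Integrating by parts, we see that the left hand side of the lemma is
\[
\Big\|\int m^{(j)}V\Big\|_2^2\le2\iint_{\tau<\tau'}|m^{(j)}(\tau)m^{(j)}(\tau')|\,\big|\big(V(\tau),V(\tau')\big)\big|\,d\tau\,d\tau'.
\]
The first formula for $V(\tau)$ and the second for $V(\tau')$ give
\[
\big|\big(V(\tau),V(\tau')\big)\big|\le\iint_{t<\tau,\ t'>\tau'}(t'-t)^{2j-2}|(u_t,u_{t'})|\,dt\,dt'.
\]
Now integrate in $\tau$ and $\tau'$ first.
\end{proof}

\subsection{Proof of the ``if'' part of Theorem~\ref{ThVanishing}}\label{s23}
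By the localization in Subsection~\ref{s61}, it is enough to prove the following.

\begin{St}\label{LocalVanishing}
If $k\ge1$, $M_0=\dots=M_{k-1}=0$, and \eqref{Range} holds, then $\|\br z^{-s}M_k\|_2\lesssim\|f\|_p$.
\end{St}
\begin{proof}
If $p=1$ and $k=\frac n2<s$, then $\|M_k\|_\infty\lesssim\|f\|_1$ by \eqref{Decay}, while $\br z^{-s}\in L_2$. If $2k\le\kappa$, apply Lemma~\ref{PastFuture} with $j=k$ and $m(t)=t^k$. Then \eqref{Decay} and \eqref{HLS} give $\|M_k\|_2\lesssim\|f\|_p$.

In the remaining case, $k<\sigma$ and we may take $s=2k-\kappa>0$. Note that $\kappa>\sigma-\frac12>0$. Let $T$ and $S$ run over $1,2,4,\dots$. Take $\chi\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$, and put
\[
m_T(t)=t^k\chi(t/T),\qquad X_T=\int m_T(t)u_t\,dt,\qquad Y_T=M_k-X_T.
\]
Since $\br z^{-2s}\lesssim\sum_{T\ge|z|^2}T^{-s}$, we have
\begin{equation}\label{Split}
\|\br z^{-s}M_k\|_2^2\lesssim\sum_TT^{-s}\|X_T\|_2^2+\sum_TT^{-s}\|Y_T\|_{L_2(|z|^2\le T)}^2.
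\end{equation}

For the first sum, let $j=\lceil\kappa/2\rceil$. Then $1\le j\le k$ and $-1<\frac\kappa2-j\le0$. The function $m_T^{(j)}(\tau)$ is $O(|\tau|^{k-j})$ and vanishes for $|\tau|>2T$. Hence
\[
\sum_TT^{-s/2}\int_t^{t'}|m_T^{(j)}|\lesssim\int_t^{t'}|\tau|^{\frac\kappa2-j}\,d\tau\lesssim(t'-t)^{\frac\kappa2-j+1}.
\]
The sum of squares is at most the square of the sum, so Lemma~\ref{PastFuture}, \eqref{Decay}, and \eqref{HLS} yield
\[
\sum_TT^{-s}\|X_T\|_2^2\lesssim\iint|t-t'|^\kappa|(u_t,u_{t'})|\,dt\,dt'\lesssim\|f\|_p^2.
\]

For the second sum, H\"older's inequality gives $\|Y_T\|_{L_2(|z|^2\le T)}\lesssim T^{a/2}\|Y_T\|_{p'}$. Also, $\frac{a-s}2=\sigma-k$. By \eqref{Decay} and H\"older's inequality in $t$,
\[
T^{-s/2}\|Y_T\|_{L_2(|z|^2\le T)}\lesssim T^{\sigma-k}\int_{|t|>T}|t|^{k-a}g(t)\,dt\lesssim\sum_{S\ge T}\Big(\frac TS\Big)^{\sigma-k}\|g\|_{L_p(S\le|t|\le2S)}.
\]
As $\sigma>k$, the right hand side is the convolution of a summable sequence with a sequence whose $\ell_p$ norm is at most $\|f\|_p$. Since $p\le2$, its $\ell_2$ norm is $O(\|f\|_p)$. This bounds the second sum in \eqref{Split}.
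\end{proof}

\section{Proof of the ``if'' part of Theorem~\ref{ThSurface}}\label{S3}

\subsection{Estimates of the kernel}\label{s31}
Let $\eps>0$ be small, depending on $h$ and $\psi$. Put $w(z)=|z|^{2n}|\hat\chi_0(z)|^2$, where $\chi_0\ge0$ is a non-zero smooth radial function supported in $\{|\zeta|\le\eps/2\}$. Then $w$ is a non-negative radial Schwartz function with spectrum in the $\eps$-ball, and by homogeneity
\begin{equation}\label{Subordination}
\int_0^\infty R^{-2\gamma}w(z/R)\frac{dR}R=c_\gamma|z|^{-2\gamma},\qquad0<c_\gamma<\infty,\quad\gamma>-n.
\end{equation}
Write $(u,v)_R=\int w(z/R)u\bar v\,dz$ and $\|u\|_R^2=(u,u)_R$. Given $t$ and $t'$, set
\[
L=\br{t-t'},\qquad\rho=\Big(\frac{\br t\br{t'}}L\Big)^{1/2}\ge1.
\]

\begin{Le}\label{Kernel}
We have
\[
|(u_t,u_{t'})_R|\lesssim L^{-a}g(t)g(t')\cdot
\begin{cases}
R^n\rho^{-2a},&R\le1,\\
(R/\rho)^{2a},&1\le R\le\rho,\\
1,&R\ge\rho.
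\end{cases}
\]
\end{Le}
\begin{proof}
The spectrum of $u_t$ lies in $\supp\psi$, so $\|u_t\|_\infty\lesssim\|u_t\|_{p'}\lesssim\br t^{-a}g(t)$. Moreover, $(\br t\br{t'})^{-a}=L^{-a}\rho^{-2a}$. The first two bounds now follow from H\"older's inequality, with $w(\cdot/R)$ measured in $L_1$ and in $L_{n/(2a)}$ respectively.

If $|t-t'|\le1$, the third bound follows from $\|u_t\|_2\lesssim g(t)$. Let $|t-t'|\ge1$, $R\ge\rho$, and, by symmetry, $|t'|\le|t|$. The function $w(z/R)$ is a superposition, of bounded total mass, of the characters $e^{i\omega\cdot z}$ with $|\omega|\le\eps/\rho$. Up to a constant factor, $(e^{i\omega\cdot z}u_t,u_{t'})$ equals
\[
\int e^{i(t'-t)\Phi(\zeta)}\psi(\zeta)\overline{\psi(\zeta+\omega)}\,\hat f_t(\zeta)\overline{\hat f_{t'}(\zeta+\omega)}\,d\zeta,\qquad\Phi=h+\frac{t'}{t'-t}\big(h(\cdot+\omega)-h\big).
\]
Since $|t'|\le\rho L^{1/2}$, we have $|t'\omega|\le\eps L^{1/2}\le2\eps|t-t'|$. So each derivative of $\Phi-h$ is $O(\eps)$, and for small $\eps$ the Hessian of $\Phi$ is uniformly invertible on $\supp\psi$. The shift by $\omega$ is a modulation of $f_{t'}$ and does not change its norm. Lemma~\ref{Dispersive} bounds the integral by $CL^{-a}g(t)g(t')$.
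\end{proof}

Let $0<\gamma<\frac n2$, $0\le\mu\le\gamma$, and $\mu<a$. Integrate the three bounds of the lemma, using $R^{-2\gamma}\le R^{-2\mu}$ in the middle range. They contribute $\rho^{-2a}$, $\rho^{-2\mu}$, and $\rho^{-2\gamma}$. Therefore
\begin{equation}\label{Integrated}
\int_0^\infty R^{-2\gamma}|(u_t,u_{t'})_R|\frac{dR}R\lesssim\rho^{-2\mu}L^{-a}g(t)g(t').
\end{equation}

\subsection{Fractional integration}\label{s32}
By \eqref{Slices}, the left hand side of \eqref{Surface} is $|Q(f,f)|$, where
\begin{equation}\label{Form}
Q(f,\tilde f)=\iint(tt')^\alpha(t-t')^\beta\big(|z|^{-2\gamma}u_t,\tilde u_{t'}\big)\,dt\,dt'
\end{equation}
and $\tilde u$ is built from $\tilde f$. Put
\[
A=\max(0,\alpha+\beta-\kappa),\qquad\mu=\alpha+A.
\]
The first and third conditions of the theorem say exactly that $\mu\le\gamma$. If $p>1$, the second gives $A<\sigma-\kappa=\frac1{p'}$ and $\mu<\sigma+\frac1{p'}=a$. If $p=1$, it gives $A=0$, and $\mu\le\gamma<\frac n2=a$.

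We may thus use \eqref{Subordination} and \eqref{Integrated}, or simply \eqref{Decay} if $\gamma=0$, to get
\[
|Q(f,f)|\lesssim\iint\br t^{-A}\br{t'}^{-A}L^{\beta+\mu-a}g(t)g(t')\,dt\,dt'.
\]
Here $\beta+\mu-a=(\alpha+\beta-\kappa)+A-\frac2{p'}\le2A-\frac2{p'}$. The Stein--Weiss inequality \eqref{SW} completes the proof.\qed

\section{Estimates under a priori regularity}\label{S4}

\subsection{A truncation lemma}\label{s41}
\begin{Le}\label{IMS}
For any bounded continuous real function $m$ and any $R>0$,
\[
\Big\|\int m(t)u_t\,dt\Big\|_R^2\le2\|m\|_\infty^2\|M_0\|_R^2+\iint|m(t)-m(t')|^2|(u_t,u_{t'})_R|\,dt\,dt'.
\]
\end{Le}
\begin{proof}
Normalize $\|m\|_\infty=1$ and let $\tilde m=\sqrt{2-m^2}$. Then $|\tilde m(t)-\tilde m(t')|\le|m(t)-m(t')|$ and
\[
m(t)m(t')+\tilde m(t)\tilde m(t')=2-\tfrac12|m(t)-m(t')|^2-\tfrac12|\tilde m(t)-\tilde m(t')|^2.
\]
Integrate this against $(u_t,u_{t'})_R$ and drop the non-negative term $\|\int\tilde m(t)u_t\,dt\|_R^2$.
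\end{proof}

\subsection{The local estimate}\label{s42}
\begin{St}\label{LocalHDR}
Let $p>1$, $k\ge1$, $k-1\le s<k$, $2k-s\le\kappa$, and $\ell=\frac{\kappa(k-s)}{\kappa-k}$. Then
\[
\|\br z^{-s}M_k\|_2\lesssim\|f\|_p+\|\br z^\ell M_0\|_2.
\]
\end{St}
\begin{proof}
Note that $s<k<\kappa<\sigma<a<\frac n2$ and $0<\ell\le\kappa$.

\emph{Case $s>0$.} Since $k<\sigma$, \eqref{Decay} gives $\|M_k\|_{p'}\lesssim\|f\|_p$, which takes care of the region $|z|\le1$. For $|z|\ge1$ we have $|z|^{-2s}\lesssim\int_1^\infty R^{-2s}w(z/R)\frac{dR}R$. So we need to bound $\int_1^\infty R^{-2s}\|M_k\|_R^2\frac{dR}R$.

For $R\ge1$, let $T=R^{1+\ell/\kappa}$. The definition of $\ell$ gives
\[
T\le R^2,\qquad T^kR^{-s}=R^\ell,\qquad T^{\kappa-k}=R^{\kappa-s}.
\]
Let $m_R(t)=\max(-T,\min(t,T))^k$. The difference $t^k-m_R(t)$ vanishes for $|t|\le T$ and is at most $|t|^k$ in modulus. By Lemma~\ref{IMS},
\begin{multline*}
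\|M_k\|_R^2\lesssim T^{2k}\|M_0\|_R^2+\iint|m_R(t)-m_R(t')|^2|(u_t,u_{t'})_R|\,dt\,dt'\\
+\iint_{|t|,|t'|>T}|tt'|^k|(u_t,u_{t'})_R|\,dt\,dt'.
\end{multline*}
Integrate this over $R\ge1$ against $R^{-2s}\frac{dR}R$. By \eqref{Subordination} with $\gamma=-\ell$, the first term contributes $O(\||z|^\ell M_0\|_2^2)$. In the other two, fix $t,t'$ with $|t'|\le|t|$ and integrate in $R$ first. By \eqref{HLS}, it suffices to obtain $O(L^{\kappa-a}g(t)g(t'))$. We omit the factor $L^{-a}g(t)g(t')$, so the goal is $O(L^\kappa)$.

Consider the second term. If $|t|\le2L$, then $|m_R(t)-m_R(t')|\lesssim\min(L,R^2)^k$, and Lemma~\ref{Kernel} gives the bound
\[
\int_1^\infty R^{-2s}\min(L,R^2)^{2k}\frac{dR}R\lesssim L^{2k-s}\le L^\kappa.
\]
If $|t|>2L$, then $|t'|\ge|t|/2$, so $\rho^2\gtrsim t^2/L$. Also, $|m_R(t)-m_R(t')|\lesssim L|t|^{k-1}$. By \eqref{Integrated} with $\gamma=\mu=s$, and since $k-1-s\le0$, we get the bound
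\[
L^2|t|^{2k-2}\rho^{-2s}\lesssim L^{2+s}|t|^{2(k-1-s)}\le L^{2k-s}\le L^\kappa.
\]
In the third term, use Lemma~\ref{Kernel} with the factor $(R/\rho)^{2\kappa}$, which is allowed as $0<\kappa\le a$. This gives
\[
|tt'|^k\rho^{-2\kappa}\int_{T<|t'|}R^{2(\kappa-s)}\frac{dR}R\lesssim|tt'|^k\rho^{-2\kappa}|t'|^{2(\kappa-k)}\le|tt'|^\kappa\rho^{-2\kappa}\le L^\kappa.
\]

\emph{Case $s=0$.} Here $k=1$, $\kappa\ge2$, and $\ell=\frac\kappa{\kappa-1}\in(1,2]$. As in \cite{GS,GL}, we use the identity $2tt'=t^2+t'^2-(t-t')^2$. Together with \eqref{Decay} and \eqref{HLS}, it gives
\[
\|M_1\|_2^2\lesssim\|\br z^\ell M_0\|_2\|\br z^{-\ell}M_2\|_2+\|f\|_p^2.
\]
If $\kappa>2$, the previous case applies to $M_2$ with $s=\ell$: indeed, $1<\ell<2$, $4-\ell\le\kappa$, and $\frac{\kappa(2-\ell)}{\kappa-2}=\ell$. If $\kappa=2$, then $\ell=2<\sigma$, and we apply Theorem~\ref{ThSurface} with $\alpha=\gamma=2$ and $\beta=0$.
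\end{proof}

\section{Sharpness}\label{S5}
Choose coordinates in which a piece of $\Sigma$ is the graph of $h$. Let $\psi=1$ on a closed ball $B\subset U$ centered at the origin. Let $\phi=1$ near the graph over $B$, with $\supp\phi$ meeting $\Sigma$ only in this piece. Fix $b\in C_0^\infty(B)$ with $b\ge0$ and $\|b\|_2=1$, and put $b_\delta=\delta^{-n/2}b(\cdot/\delta)$ for $0<\delta\le1$. For a real $\varphi\in C_0^\infty(\R)$, define $f=f[\varphi,\delta,N]$ by
\[
\hat f(\xi)=e^{-iN\xi_d}b_\delta(\zeta)\hat\varphi\big(\xi_d-h(\zeta)\big).
\]
Then $\hat u_t=\varphi(t-N)v_{\delta,N}$, where $v_{\delta,N}=e^{-iNh}b_\delta$.

Before testing an inequality, we multiply $\hat f$ by $\phi$. This leaves $\hat f$ unchanged near the graph and makes it vanish near the rest of $\Sigma$. By Young's inequality, the new function has $L_p$ norm $O(\|f\|_{\min(p,2)})$. So an estimate with $p>2$ implies, on our examples, the same estimate with $p=2$. Subsection~\ref{s51} excludes the latter because $\sigma_2<0$. Assume $p\le2$ from now on.

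Let $\Lambda=\delta^{-1}+\delta|N|$. Since $h(0)=0$ and $\nabla h(0)=0$, derivatives of $v_{\delta,N}$ of order $j$ are $O(\Lambda^j)$ in $L_2$. As $\|v_{\delta,N}\|_2=1$, H\"older's inequality gives, for $q\ge0$,
\[
\|v_{\delta,N}\|_{H^q}\lesssim\Lambda^q,\qquad\|v_{\delta,N}\|_{H^{-q}}\gtrsim\Lambda^{-q},\qquad\|\check v_{\delta,N}\|_p\lesssim\Lambda^a.
\]
We have $\hat f_{t+N}=\varphi(t)v_{\delta,-t}$, so $\|f\|_p\lesssim\|\varphi(t)(\delta^{-1}+\delta|t|)^a\|_{L_p(dt)}$.

For an integer $m\ge0$, fix a real $\varphi_m\in C_0^\infty(1,2)$ whose moments of order less than $m$ vanish and whose $m$-th moment is one. The dilates $\varphi_{m,\tau}=\tau^{-m-1}\varphi_m(\cdot/\tau)$ have the same properties. Our examples are
\[
F_{m,J}=f\Big[\sum_{i=1}^Ji^{-1}\varphi_{m,2^i},1,0\Big],\qquad K_{m,\delta,N}=f[\varphi_{m,\delta^{-2}},\delta,N].
\]
They satisfy
\[
\|F_{m,J}\|_p^p\lesssim\sum_{i=1}^Ji^{-p}2^{ip(\sigma-m)},\qquad\|K_{m,\delta,N}\|_p\lesssim\delta^{2m-\kappa}.
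\]
For $m=k$ they belong to $\SL$, so they test \eqref{Trace} on $\SL$, \eqref{Trace} on $L_p$, and \eqref{HDR} simultaneously.

By polarization, \eqref{Surface} implies $|Q(f,\tilde f)|\lesssim\|f\|_p\|\tilde f\|_p$ for the form \eqref{Form}. For $f=f[\varphi,\delta,N]$ and $\tilde f=f[\tilde\varphi,\delta,N]$,
\[
Q(f,\tilde f)=\|v_{\delta,N}\|_{\dot H^{-\gamma}}^2\iint(t+N)^\alpha(t'+N)^\alpha(t-t')^\beta\varphi(t)\tilde\varphi(t')\,dt\,dt'.
\]
If $N=0$ and the moments of $\varphi$ of order less than $\alpha+\beta$ vanish, the double integral is $\int t^{\alpha+\beta}\varphi\cdot\int t^\alpha\tilde\varphi$.

\subsection{Surface measure conditions}\label{s51}
The left hand side of \eqref{Trace} for $F_{k,J}$ grows like $\log J$, and so does $Q(F_{\alpha+\beta,J},K_{\alpha,1,0})$. The norms $\|F_{m,J}\|_p$ stay bounded if $m>\sigma$, or if $m=\sigma$ and $p>1$. Hence $k\le\sigma$ and $\alpha+\beta\le\sigma$ are necessary, with strict inequalities when $p>1$.

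\subsection{Knapp examples}\label{s52}
Let $\delta\to0$. Inequality \eqref{Trace} for $K_{k,\delta,0}$ gives $\delta^s\lesssim\|b_\delta\|_{H^{-s}}\lesssim\delta^{2k-\kappa}$, so $2k-s\le\kappa$. When $p=1$ and $k=\frac n2$, this means $s\ge\frac n2$. Equality is impossible, because $\|b_\delta\|_{H^{-n/2}}^2\gtrsim\delta^n\log\frac1\delta$. This proves that \eqref{Range} is necessary. Similarly,
\[
\delta^{2\gamma}\lesssim Q(K_{\alpha+\beta,\delta,0},K_{\alpha,\delta,0})\lesssim\delta^{4\alpha+2\beta-2\kappa}
\]
gives $2\alpha+\beta-\gamma\le\kappa$.

\subsection{Shifts}\label{s53}
Let $N\to\infty$. We have $Q(K_{\beta,1,N},K_{0,1,N})\gtrsim N^{2\alpha-2\gamma}$, so $\alpha\le\gamma$. For $m\le k$, the left hand side of \eqref{Trace} for $K_{m,1,N}$ is at least $cN^{k-m-s}$. Taking $m=0$, we get $k\le s$ in Corollary~\ref{CorAll}. For $m=1$ the Fourier transform vanishes on $\Sigma$, and we get $k\le s+1$ in Theorem~\ref{ThHDR}.

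Finally, let $k>s$ and $2k-s\le\kappa$, and suppose that \eqref{Ell} fails. Then $\ell<\kappa$. For large $R$, take $\delta=R^{-\ell/\kappa}$ and $N=R/\delta$, so that $N\delta^2\to\infty$ and $\Lambda\asymp R$. Inequality \eqref{HDR} for $K_{0,\delta,N}$ gives $N^kR^{-s}\lesssim\delta^{-\kappa}+R^\ell=2R^\ell$. Thus $k+k\ell/\kappa-s\le\ell$, which is \eqref{Ell}, a contradiction. All the ``only if'' statements are now proved.

\section{Additional lemmas}\label{S6}

\subsection{Localization}\label{s61}
After a partition of unity and a rigid motion, $\Sigma\cap\supp\phi$ lies in a piece of $\Sigma$ that is the graph of a function $h$ as in Subsection~\ref{s12}. Take $\psi=1$ near the projection of this set. In the coordinates $\xi=(\zeta,h(\zeta)+r)$, we have $\partial_{\xi_d}=\partial_r$ and $\partial_{\xi_i}=\partial_{\zeta_i}-(\partial_ih)\partial_r$ for $i<d$. By \eqref{Slices}, each component of $\phi\nabla^k\hat f|_\Sigma$ has the form $\sum_{j\le k}P_j\hat M_j$, where $P_j$ is a differential operator of order at most $k-j$ with $C_0^\infty$ coefficients. Hence
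\begin{equation}\label{Local}
\|\phi\nabla^k\hat f\|_{H^{-s}(\Sigma)}\lesssim\sum_{j=0}^k\|\br z^{-s_j}M_j\|_2,\qquad s_j=s-k+j.
\end{equation}

In Theorem~\ref{ThVanishing}, only the term $j=k$ is non-zero, and Proposition~\ref{LocalVanishing} bounds it.

In Corollary~\ref{CorAll}, each term with $j<\sigma$ is bounded by Theorem~\ref{ThSurface} with $\alpha=j$, $\beta=0$, and $\gamma=\max(j,2j-\kappa)$. Indeed, $\gamma\le s_j$ and $\gamma<a\le\frac n2$. The only other possibility is $p=1$ and $j=k=\frac n2<s$, where $\|M_k\|_\infty\lesssim\|f\|_1$ by \eqref{Decay}.

In Theorem~\ref{ThHDR}, the case $k\le s$ follows from Corollary~\ref{CorAll}. Let $k>s$, and define $F$ by $\hat F=\phi\hat f$, so that $\|F\|_p\lesssim\|f\|_p$. The difference $\phi\nabla^k\hat f-\nabla^k\hat F$ involves only derivatives of $\hat f$ of order at most $k-1\le s$, and Corollary~\ref{CorAll} bounds it. To $\nabla^k\hat F$, which has compact support, apply \eqref{Local} with $F$ in place of $f$. The term $j=0$ is $O(\|\phi\hat f\|_{H^\ell(\Sigma)})$, since $-s_0=k-s\le\ell$. For $j\ge1$ we have
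\[
j-1\le s_j<j,\qquad2j-s_j\le\kappa,\qquad\frac{\kappa(j-s_j)}{\kappa-j}\le\ell,
\]
so Proposition~\ref{LocalHDR} applies. This finishes the proofs of all the statements in Subsection~\ref{s12}.

\subsection{Two classical inequalities}\label{s62}
The first is the dispersive estimate; see \cite[Chapter VIII]{SteinBook}. We recall a standard proof, which shows its uniformity in the phase.

\begin{Le}\label{Dispersive}
Let $\Phi$ and $b$ range over bounded subsets of $C^\infty(\R^n)$, with $\Phi$ real. Assume that $b$ is supported in a fixed compact set on which $|\det\Phi''|\ge c>0$. Then, for $1\le p\le2$, the Fourier multiplier with symbol $e^{i\lambda\Phi}b$ maps $L_p$ to $L_{p'}$ with norm $O(\br\lambda^{-n(\frac1p-\frac12)})$, uniformly in $\Phi$ and $b$.
\end{Le}
\begin{proof}
By the Plancherel and Riesz--Thorin theorems, it suffices to show that the kernel $I(y)=\int e^{i(y\cdot\zeta+\lambda\Phi(\zeta))}b(\zeta)\,d\zeta$ is $O(|\lambda|^{-n/2})$ for $|\lambda|\ge1$. After a fixed partition of unity, $b$ is supported in a ball on which $|\nabla\Phi(\zeta)-\nabla\Phi(\eta)|\gtrsim|\zeta-\eta|$. Integrating by parts $n+1$ times in $\eta$, we get
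\[
|I(y)|^2\le\int\Big|\int e^{i\lambda(\Phi(\eta+\theta)-\Phi(\eta))}b(\eta+\theta)\overline{b(\eta)}\,d\eta\Big|\,d\theta\lesssim\int\br{\lambda\theta}^{-n-1}d\theta\lesssim|\lambda|^{-n}.\qedhere
\]
\end{proof}

The second is the Stein--Weiss inequality \cite{SW} on the line. For $1<p<2$, $0\le A<\frac1{p'}$, and $g\ge0$, it says that
\begin{equation}\label{SW}
\iint|t|^{-A}|t'|^{-A}|t-t'|^{2A-\frac2{p'}}g(t)g(t')\,dt\,dt'\lesssim\|g\|_p^2.
\end{equation}
It is trivially true for $p=1$ and $A=0$. All the exponents are non-positive, so $|\cdot|$ may be replaced by $\br\cdot$.

\end{document}
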